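\documentclass[11pt]{article}
\usepackage[scale=.8]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\dcon}{\Longrightarrow}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathbb{D}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ex}{\mathbf{e}}
\newcommand{\ito}{\mathbf{n}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{On the exact tail of the maximal displacement of critical branching random walk in random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}
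\maketitle

\begin{abstract}
We consider a critical branching random walk whose offspring laws are i.i.d.\ in time. Let $M_n$ be the rightmost position in generation $n$ and let $M=\sup_nM_n$. For standard normal jumps, Fu and Hong proved that $\P(M>x)$ is of order $x^{-2/3}$ and conjectured that $x^{2/3}\P(M>x)$ converges. We prove this conjecture:
\[
\lim_{x\to\infty}x^{\frac23}\,\P(M>x)=K(\sigma\varsigma^2)^{\frac13}\,\E\big[\Phi_0(\ex)^{\frac23}\big].
\]
Here $K$ is the constant in the survival probability, $\sigma^2$ and $\varsigma^2$ are the variances of the logarithmic mean offspring number and of the jump $Y$, and $\Phi_0(\ex)$ is an explicit functional of the Brownian excursion. For centred jumps of finite variance, the formula holds if and only if $x^{-2/3}\log\P(Y>x)\to-\infty$. The same condition is necessary and sufficient for the conditional limit theorem for $M_n$, whose limit law we identify. We also obtain the tail of $M$ at and beyond this threshold, and for environments attracted to a stable law. The method combines first and second moment estimates on macroscopic blocks of generations with It\^o's excursion measure.
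\end{abstract}

\section{Introduction}\label{sec1}

The position $M_n$ of the rightmost particle in generation $n$ is one of the basic quantities of a branching random walk. In the supercritical case it grows linearly (Hammersley \cite{Ham}, Kingman \cite{Kin}, Biggins \cite{Big}), and A\"{\i}d\'ekon \cite{Aid} proved that it converges in law after centring.

A critical system dies out. One then asks for the size of $M_n$ given survival, and for the tail of $M=\sup_nM_n$. These questions were studied by Kesten \cite{Kes} and by Lalley and Shao \cite{LS}. Under moment assumptions, it is shown in \cite{LS} that $M_n$ is of order $n^{1/2}$ given survival, and that $\P(M>x)\sim cx^{-2}$.

Now let the offspring law change randomly from one generation to the next. The maximal displacement was studied by Mallein and Mi\l o\'s \cite{MM} in the supercritical case and by Fu and Hong \cite{FH2} in the subcritical case. For the critical case with standard normal jumps, Fu and Hong \cite{FH} proved that
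\begin{equation}\label{FH1}
\mathcal L\Big(\frac{M_n}{\sqrt\sigma\,n^{3/4}}\ \Big|\ Z_n>0\Big)\dcon\mathcal L(A_\Lambda),
\end{equation}
where $Z_n$ is the size of generation $n$ and $A_\Lambda$ is the value of a variational problem for the Brownian meander. They also proved that
\begin{equation}\label{FH2}
0<C_1\le\liminf_{x\to\infty}x^{\frac23}\P(M>x)\le\limsup_{x\to\infty}x^{\frac23}\P(M>x)\le C_2<\infty .
\end{equation}
They conjectured that one can take $C_1=C_2$ \cite[Conjecture 1]{FH}, and remarked that Cram\'er's condition on the jumps should be enough for their results.

In this article we prove the conjecture and identify the constant. We find the exact condition on the jumps under which the resulting formula and \eqref{FH1} hold. It is much weaker than Cram\'er's condition. We also describe what happens when it fails.

\medskip

We now define the model. For a probability measure $F$ on $\N_0=\{0,1,\dots\}$ and $d\in\N$, put
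\[
\overline F:=\sum_kkF[k],\qquad \tilde F:=\frac1{\overline F^2}\sum_kk(k-1)F[k],\qquad \varkappa(F,d):=\frac1{\overline F^2}\sum_{k\ge d}k^2F[k].
\]
The environment $\xi=(F_1,F_2,\dots)$ consists of i.i.d.\ copies of a random measure $F$ with $0<\overline F<\infty$. Given $\xi$, the process evolves as follows.
\begin{itemize}
\item Generation $0$ is a single particle at the origin.
\item The particles of generation $n-1$ reproduce independently with offspring law $F_n$.
\item Each child is displaced from its parent by a copy of a real random variable $Y$, independent of everything else.
\end{itemize}
We write $P_\xi$ for the quenched law and $\P$ for the annealed law. Let $T:=\inf\{n:Z_n=0\}$, and set $M_n=-\infty$ for $n\ge T$. The associated random walk is $S_n:=X_1+\dots+X_n$, where $X_k:=\log\overline F_k$. The spatial walk is $U_n:=Y_1+\dots+Y_n$, where the $Y_k$ are i.i.d.\ copies of $Y$. Finally,
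\[
R(x):=-\log\P(Y>x)\in[0,\infty],\qquad Q(t):=\P(T>t).
\]

\begin{assumption}\label{A1}
There are $\alpha\in(1,2]$, a non-degenerate strictly $\alpha$-stable L\'evy process $L$ and numbers $a_n>0$ such that $S_n/a_n\dcon L_1$. Moreover, $\E[(\log^+\varkappa(F,d))^{\alpha+\delta_0}]<\infty$ for some $d\in\N$ and $\delta_0>0$.
\end{assumption}

\begin{assumption}\label{A2}
$\E[Y]=0$ and $\varsigma^2:=\E[Y^2]\in(0,\infty)$.
\end{assumption}

Assumption \ref{A1} is in force throughout. We speak of the \emph{Brownian case} when $\E[X_1]=0$ and $\sigma^2:=\E[X_1^2]\in(0,\infty)$. Then $\alpha=2$, $a_n=\sigma\sqrt n$, $L$ is a standard Brownian motion, and $\sqrt n\,Q(n)\to K\in(0,\infty)$ by \cite{AGKV}. The setting of \cite{FH} is the Brownian case with $Y$ standard normal.

The limits are expressed through the following functionals. Let $\D$ be the space of c\`adl\`ag functions on $[0,\infty)$ vanishing at $0$, with the Skorokhod topology. Let $p:=(\alpha+1)/2$. For $f\in\D$ and $t,\nu\ge0$, define
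\begin{align}
A_t(f)&:=\sup\Big\{\int_0^tg(s)\d s:\ g\ge0,\ \ \frac12\int_0^sg(r)^2\d r\le f^+(s)\ \text{ for all }s\le t\Big\},\label{defA}\\
\Phi_{\nu,t}(f)&:=\sup_{0\le u\le f^+(t)}\Big\{A_t(f\wedge u)+\big(\nu(f^+(t)-u)\big)^p\Big\}.\label{defPhi}
\end{align}
With $\zeta=\zeta(f):=\inf\{t>0:f(t)\le0\}$, put
\[
\Phi_\nu(f):=\sup_{t<\zeta}\Phi_{\nu,t}(f),\qquad H(f):=\sup_{t<\zeta}f(t).
\]
Note that $\Phi_{0,t}=A_t$. The variable $A_\Lambda$ of \cite{FH} is $A_1$ evaluated at the Brownian meander. We denote by $\ex$ the normalized excursion of $L$ above its infimum, which in the Brownian case is the standard Brownian excursion. By Lemma \ref{var} below,
\begin{equation}\label{Phi0}
\Phi_0(\ex)=\sup_{0<t<1}\int_0^\infty\inf_{0\le s\le t}\Big\{\ex(s)+\frac{t-s}{2\theta^2}\Big\}\d\theta .
\end{equation}

Our first result gives the exact range of validity of \eqref{FH1}, and the law of the limit.

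\begin{theorem}\label{T1}
In the Brownian case and under Assumption \ref{A2}, the convergence
\[
\mathcal L\Big(\frac{M_n}{\varsigma\sqrt\sigma\,n^{3/4}}\ \Big|\ Z_n>0\Big)\dcon\mathcal L(A_\Lambda)
\]
holds if and only if
\begin{equation}\label{cond}
\lim_{x\to\infty}x^{-\frac23}R(x)=\infty .
\end{equation}
Moreover, $A_\Lambda$ has the law of $\sqrt2\sum_{i\ge1}\ell_i^{3/4}|\gamma_i|^{1/2}$. Here $\ell_i=B_i\prod_{j<i}(1-B_j)$, the $B_i$ are $\mathrm{Beta}(1,\frac12)$, the $\gamma_i$ are standard normal, and all $B_i,\gamma_i$ are independent.
\end{theorem}

Our main result concerns the tail of $M$. Part (i) contains the conjecture of Fu and Hong.

\begin{theorem}\label{T2}
Consider the Brownian case, under Assumption \ref{A2}.
\begin{enumerate}[(i)]
\item The relation
\[
\lim_{x\to\infty}x^{\frac23}\P(M>x)=K(\sigma\varsigma^2)^{\frac13}\,\E\big[\Phi_0(\ex)^{\frac23}\big]
\]
holds if and only if \eqref{cond} holds. The right-hand side is positive and finite.
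\item If $x^{-2/3}R(x)\to\lambda\in(0,\infty)$, then the same relation holds with $\Phi_0$ replaced by $\Phi_\nu$, where $\nu=(\sigma/\varsigma)^{2/3}/\lambda$. The constant is finite and strictly larger than the one in (i).
\item If $R$ is regularly varying and $x^{-2/3}R(x)\to0$, then $\P(M>x)\sim K\sigma\sqrt{\pi/2}\,/R(x)$.
\end{enumerate}
\end{theorem}

For instance, $\P(M>x)$ decays like $x^{-\min(\beta,2/3)}$ when $R(x)\sim x^\beta$, and like $1/\log x$ when $Y$ has a power tail.

We prove these statements for general $\alpha$. We may take $a_n=a(n)$, where $a$ is an increasing homeomorphism of $[0,\infty)$ that is regularly varying with index $1/\alpha$. Put
\[
b(t):=\varsigma\sqrt{t\,a(t)},\qquad b_n:=b(n),\qquad h:=a\circ b^{-1},\qquad\rho:=\P(L_1>0),\qquad\kappa:=\frac{2\alpha(1-\rho)}{\alpha+1}.
\]
The function $h$ is regularly varying with index $1/p$, and $Q\circ b^{-1}$ is regularly varying with index $-\kappa$. Let $\ito$ be the It\^o measure of the excursions of $L$ above its infimum, normalized by $\ito(\zeta>1)=1$.

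\begin{theorem}\label{T3}
Suppose that Assumption \ref{A2} holds.
\begin{enumerate}[(i)]
\item Let $h(x)/R(x)\to\nu\in[0,\infty)$. Given $Z_n>0$, the pair $(M_n/b_n,M/b_n)$ converges in law to $(\Phi_{\nu,1},\Phi_\nu)$ under $\ito(\,\cdot\mid\zeta>1)$. Moreover, $\E[\Phi_\nu(\ex)^\kappa]\in(0,\infty)$ and
\begin{equation}\label{tail}
\P(M>x)\sim\E\big[\Phi_\nu(\ex)^\kappa\big]\,Q(b^{-1}(x)).
\end{equation}
\item Relation \eqref{tail} holds with $\nu=0$ only if $h(x)/R(x)\to0$. We have $\P(M>x)\asymp Q(b^{-1}(x))$ if and only if $\limsup h(x)/R(x)<\infty$.
\item If $R$ is regularly varying and $R(x)=o(h(x))$, then
$\P(M>x)\sim\E\big[H(\ex)^{\alpha(1-\rho)}\big]\,Q(a^{-1}(R(x)))$.
\end{enumerate}
\end{theorem}

The order of the tail can be found without any regularity of $R$, and without Assumption \ref{A2}. This yields all centred jump laws for which \eqref{FH2} is true.

\begin{theorem}\label{T4}
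Suppose that $\P(Y>0)>0$.
\begin{enumerate}[(i)]
\item If $\inf_k\P(U_k\ge0)>0$, then $\P(M>x)\asymp Q(n_*(x))$, where
\[
n_*(x):=\min\{n\ge1:\P(U_n>x)\ge e^{-a_n}\}.
\]
\item In the Brownian case with $\E[Y]=0$, the bounds \eqref{FH2} hold if and only if $\E[Y^2]<\infty$ and $\liminf x^{-2/3}R(x)>0$.
\end{enumerate}
\end{theorem}

The picture behind these results is as follows. On the scale $a_n$, the logarithm of a long-lived population follows an excursion $f$ of the environment. A line of descent with rescaled speed $g$ uses up $\frac12\int g^2$ of this exponent, and such a line exists only as long as the remainder is non-negative. This is the constraint in \eqref{defA}, which is taken from \cite{FH}. To obtain $M$ one must also optimize over the terminal time, and then integrate over excursions of all lengths. A single jump of size $x$ uses up $R(x)$, and it is best made at the very end. This accounts for the second term in \eqref{defPhi}. In the Brownian case the two mechanisms compete when $R(n^{3/4})\asymp n^{1/2}$, which explains \eqref{cond}.

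The split into short-lived and long-lived populations follows \cite{FH} and Afanasyev \cite{Afa}. The proofs below do not use the results of \cite{FH}. We do not have a closed form for the expectation in Theorem \ref{T2}(i), and we keep the moment condition on $\varkappa$ from \cite{AGKV,FH}.

\medskip

Section \ref{sec2} contains the estimates for a fixed environment. Section \ref{sec3} treats the random environment conditioned on survival. The four theorems are proved in Section \ref{sec4}.

\section{Time-inhomogeneous branching random walk}\label{sec2}

Constrained variational problems such as \eqref{defA}, and their solution by convex or concave hulls, are familiar from the work of Bovier and Kurkova \cite{BK}, Fang and Zeitouni \cite{FZ} and Mallein \cite{Mal}. The competition between Gaussian deviations and one big jump for stretched exponential summands goes back to Nagaev \cite{Nag}; see also \cite{BKLP}. Gantert \cite{Gan} studied the maximum of a supercritical branching random walk with such jumps. We prove the versions of these facts that we need.

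Whenever Assumption \ref{A2} is used, we rescale space so that $\varsigma=1$. Thus $b_n=\sqrt{na_n}$ and $h(b_n)=a_n$. We write $\varkappa_k:=\varkappa(F_k,d)$ and
\[
f_n(t):=S_{\fl{nt}}/a_n .
\]
We often use that $E_\xi[Z_k]=e^{S_k}$, and that given the environment and the tree, the jumps along a line of descent are i.i.d.\ copies of $Y$.

\subsection{The variational problem}

\begin{lemma}\label{var}
Let $f\in\D$ and $\nu\ge0$.
\begin{enumerate}[(a)]
\item Let $\underline f$ be the supremum of the affine minorants of $f^+$ on $[0,t]$, and let $I_t(q):=\inf_{s\le t}\{f^+(s)+q(t-s)\}$. Then
\[
A_t(f)=\int_0^t\sqrt{2\underline f'(s)}\d s=\int_0^\infty I_t\Big(\frac1{2\theta^2}\Big)\d\theta .
\]
\item The function $t\mapsto\Phi_{\nu,t}(f)$ is c\`adl\`ag, and it is continuous wherever $f$ is. The map $f\mapsto\Phi_{\nu,\cdot}(f)$ is continuous from $\D$ to $\D$.
\item We have $\Phi_0\le\sqrt{2\zeta H}$ and $\Phi_\nu\le\Phi_0+(\nu H)^p$. If $f$ is replaced by $r^{1/\alpha}f(\cdot/r)$, then $\Phi_\nu$ is multiplied by $r^{p/\alpha}$.
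\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $g$ be admissible in \eqref{defA} and put $G(s)=\frac12\int_0^sg^2$. For $q>0$,
\[
\int_0^t\min(G'(s),q)\d s\le\inf_{s\le t}\{G(s)+q(t-s)\}\le I_t(q).
\]
The function $\underline f$ is convex, continuous and non-decreasing, and $\underline f(0)=0$. Hence $g=(2\underline f')^{1/2}$ is admissible, with $G=\underline f$. For this choice both inequalities are equalities, because $\underline f'$ is non-decreasing and $\underline f$ has the same affine minorants as $f^+$. Now put $q=1/(2\theta^2)$ and integrate, using $\int_0^\infty\min(w,1/(2\theta^2))\d\theta=\sqrt{2w}$.

(b) By (a),
\[
\Phi_{\nu,t}(f)=\sup_{0\le w\le1}\Big\{\int_0^\infty\min\Big(wf^+(t),\,I_t\Big(\frac1{2\theta^2}\Big)\Big)\d\theta+\big(\nu(1-w)f^+(t)\big)^p\Big\}.
\]
The integrand is at most $\min(f^+(t),t/(2\theta^2))$. For fixed $q$, the function $I_t(q)$ is c\`adl\`ag in $t$ and continuous wherever $f$ is. Suppose that $f^{(j)}\circ\phi_j\to f$ and $\phi_j\to\mathrm{id}$ locally uniformly, for some time changes $\phi_j$. Then $I_{\phi_j(t)}(q)$, computed for $f^{(j)}$, converges to $I_t(q)$ locally uniformly in $t$. All claims follow by dominated convergence.

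(c) This follows from the Cauchy--Schwarz inequality and a change of variables.
\end{proof}

\subsection{Deviations of the spatial walk}

Assumption \ref{A2} holds in this subsection. Since $\P(U_{k-1}\ge-2\sqrt k)\ge\frac34$, we have
\begin{equation}\label{onejump}
\P(U_k>z-2\sqrt k)\ge\tfrac34e^{-R(z)},\qquad k\ge1,\ z\in\R .
\end{equation}

\begin{lemma}\label{rwlow}
If $t>0$, $k_n\sim tn$ and $y\ge0$, then $\liminf a_n^{-1}\log\P(U_{k_n}\ge yb_n)\ge-y^2/(2t)$.
\end{lemma}

\begin{proof}
Split the sum into $m=\fl{\eta a_n}$ parts whose lengths differ by at most one. These lengths tend to infinity, since $a_n=o(n)$. By the central limit theorem, the probability that a given part is at least $yb_n/m$ tends to $\P(\gamma_1\ge y/\sqrt{\eta t})$. The lower limit is therefore at least $\eta\log\P(\gamma_1\ge y/\sqrt{\eta t})$. Let $\eta\to0$.
\end{proof}

\begin{lemma}\label{rwup}
Let $R_0$ be regularly varying with index $\beta\in[0,1)$, with $R(z)\ge R_0(z)$ for large $z$. Let $n,x\to\infty$ in such a way that $R_0(x)/a_n\to\lambda\in(0,\infty)$. Let $t>0$, and let $k_n=O(n)$ satisfy $\limsup k_na_n/x^2\le t$. Then for every $y>0$,
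\[
\limsup\frac1{a_n}\log\max_{k\le k_n}\P(U_k\ge yx)\le-\inf_{0\le z\le y}\Big\{\frac{(y-z)^2}{2t}+\lambda z^\beta\Big\},
\]
with the convention $0^0=0$.
\end{lemma}

\begin{proof}
Fix $\eta\in(0,1)$ and $\beta'\in(\beta,1)$. Choose $\delta\in(0,y\wedge1)$ with $\lambda\delta^{\beta'-1}\ge6y/t$. Call a jump \emph{big} if it exceeds $\delta x$. Let $s\in(0,y/t]$ and $\theta=sa_n/x$. Note that $1/\theta=x^{1-\beta+o(1)}\to\infty$ and $\log n=(\alpha\beta+o(1))\log x$. We estimate three ranges of $Y$.

First, the inequality $e^w\le1+w+\frac12w^2e^{w^+}$, the bound $\E[Y;Y\le1/\theta]\le0$ and dominated convergence give
\[
\E[e^{\theta Y};Y\le1/\theta]\le1+\tfrac12\theta^2(1+o(1)).
\]

Second, for $1/\theta\le z\le\delta x$ and large $n$, Potter's bounds give $R(z)\ge\frac13\lambda a_n(z/x)^{\beta'}\ge2\theta z$. Moreover, $R(1/\theta)/\log n\to\infty$. For $\beta>0$ this follows from $R\ge R_0$. For $\beta=0$ it follows from Chebyshev's bound $R(z)\ge2\log z$. Hence
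\[
\E[e^{\theta Y};1/\theta<Y\le\delta x]\le\sum_{1\le j\le\theta\delta x}e^{j+1-R(j/\theta)}\le e\,s\delta a_n\,e^{-R(1/\theta)/2}=o(1/n).
\]

Third, put $\chi(w)=(1-\eta)\lambda a_n\min(w/x,y)^\beta$ for $w\ge0$. Cover $(\delta,y]$ by finitely many intervals $(z,z']$ with $z\ge\delta$ and $(1-\eta)(z')^\beta<z^\beta$. Since $\P(Y>zx)\le e^{-(\lambda z^\beta-o(1))a_n}$ for each fixed $z>0$, there is $c>0$ such that
\[
\E[e^{\chi(Y)};Y>\delta x]\le e^{-ca_n}=o(1/n)
\]
for large $n$.

Let $U_k''$ be the sum of the big jumps among the first $k$, and let $U_k'=U_k-U_k''$. The function $\chi$ is subadditive, so the three estimates yield
\begin{equation}\label{expmom}
\max_{k\le k_n}\E\exp\big(\theta U_k'+\chi(U_k'')\big)\le\exp\big(a_n(s^2t/2+o(1))\big).
\end{equation}
The same bound holds for $s=0$.

Fix $m\in\N$. On $\{U_k\ge yx\}$ there is $z\in\{0,y/m,\dots,y\}$ such that $U_k''\ge zx$ and either $z=y$ or $U_k'\ge(y-z-y/m)x$. Apply Markov's inequality and \eqref{expmom} with $s=(y-z-y/m)^+/t$. The event corresponding to $z$ has probability at most
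\[
\exp\Big(-a_n\Big[\frac{((y-z-y/m)^+)^2}{2t}+(1-\eta)\lambda z^\beta-o(1)\Big]\Big).
\]
Sum over $z$, and then let $m\to\infty$ and $\eta\to0$.
\end{proof}

\subsection{Upper bound}

The next bound holds for all generations simultaneously and is uniform in the environment.

\begin{proposition}\label{upper}
Suppose that Assumption \ref{A2} holds and that $\limsup h(x)/R(x)<\nu<\infty$. For all $t_*,H_*,\eta>0$ there is $c>0$ with the following property. For all large $n$ and every environment with $\sup_{[0,t_*]}f_n\le H_*$,
\[
P_\xi\Big(M_k>b_n\big(\Phi_{\nu,k/n}(f_n)+\eta\big)\text{ for some }k\le t_*n\Big)\le e^{-ca_n}.
\]
\end{proposition}

\begin{proof}
Fix $\Delta,\delta\in(0,1)$, let $\ell=\lceil\Delta n\rceil$, and put
\[
J(y)=\min_{0\le z\le y}\Big\{\frac{(y-z)^2}{2\Delta}+\frac{z^{1/p}}\nu\Big\},\qquad y\ge0 .
\]
This function is continuous, non-decreasing and unbounded. Choose $y_*$ with $J(y_*)>H_*+1$, and let $\psi(y)=J(y^+\wedge y_*)$. Apply Lemma \ref{rwup}, with $R_0=h/\nu$ and $x=b_n$, at the points of a fine finite partition of $[0,y_*]$. This gives
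\begin{equation}\label{psi}
\max_{j\le\ell}\E\exp\big(a_n\psi(U_j/b_n)\big)\le e^{o(a_n)}.
\end{equation}

Consider a particle in generation $k\le t_*n$. Cut its ancestral line at the multiples of $\ell$ into $m=\lceil k/\ell\rceil\le t_*/\Delta+1$ blocks. Let $y_1b_n,\dots,y_mb_n$ be its displacements over these blocks. By \eqref{psi} and Markov's inequality, the expected number of particles in generation $k$ that violate
\begin{equation}\label{budget}
\sum_{i=1}^m\psi(y_i)\le f_n(k/n)+\delta
\end{equation}
is at most $e^{S_k}e^{o(a_n)}e^{-S_k-\delta a_n}$. So, for large $n$ and outside an event of probability $e^{-\delta a_n/2}$, every particle of every generation $k\le t_*n$ satisfies \eqref{budget}. The rest of the argument is deterministic.

Take a particle in generation $k$ and put $t=k/n$. By \eqref{budget} we have $y_i<y_*$, so $\psi(y_i)=J(y_i^+)$. Write $y_i^+=x_i+z_i$ with $x_i,z_i\ge0$ and $J(y_i^+)=x_i^2/(2\Delta)+z_i^{1/p}/\nu$. Put $u=\sum x_i^2/(2\Delta)$ and $z=\sum z_i$. Since $p>1$,
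\begin{equation}\label{uz}
u+z^{1/p}/\nu\le f_n(t)+\delta .
\end{equation}
We now delay the motion by one block. Let $g=nx_i/\ell$ on $[i\ell/n,(i+1)\ell/n)$ for $1\le i\le m-2$, and let $g=0$ elsewhere. Apply \eqref{budget} to the ancestor in generation $\fl{ns}$. For $s\le t$ we obtain
\[
G(s):=\frac12\int_0^sg^2\le\sum_{i:\,i\ell\le ns}\frac{x_i^2}{2\Delta}\le\min\big(f_n(s)+\delta,\,u\big).
\]
Let $\tilde g=g\mathbf 1_{\{G>\delta\}}$ and $\tilde u=(u-\delta)^+\le f_n^+(t)$. Then $\frac12\int_0^s\tilde g^2=(G(s)-\delta)^+$, so $\tilde g$ is admissible for $A_t(f_n\wedge\tilde u)$. By the Cauchy--Schwarz inequality, $\int_0^t(g-\tilde g)\le\sqrt{2t_*\delta}$. Each $x_i$ is at most $\sqrt{2\Delta(H_*+1)}$. Together with \eqref{uz}, this shows that the position of the particle, divided by $b_n$, is at most
\[
\sum_ix_i+z\le A_t(f_n\wedge\tilde u)+\big(\nu(f_n^+(t)-\tilde u+\delta)\big)^p+\sqrt{2t_*\delta}+2\sqrt{2\Delta(H_*+1)}.
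\]
This is at most $\Phi_{\nu,t}(f_n)+\eta$ once $\Delta$ and $\delta$ are small enough in terms of $t_*,H_*,\nu,\eta$.
\end{proof}

\subsection{Lower bound}

All lower bounds rest on the following estimate, which needs no assumption on $Y$.

\begin{lemma}\label{block}
Let $i<j$, and let $B\subset\R$ be a Borel set with $q:=\P(U_{j-i}\in B)>0$. Condition on the environment and on the process up to generation $i$, and choose $N\ge1$ particles of generation $i$. Let $N'$ be the number of their descendants in generation $j$ whose displacement since generation $i$ lies in $B$. Then the conditional probability that $N'<\frac12Nqe^{S_j-S_i}$ is at most
\[
\frac{4D}{Nq}\exp\Big(S_i-\min_{i\le k\le j}S_k\Big),\qquad\text{where }D:=(j-i)\Big(1+d+\max_{i<k\le j}\varkappa_k\Big).
\]
\end{lemma}

\begin{proof}
Let $Z$ be the number of descendants in generation $j$ of one chosen particle, and let $Z'\le Z$ be the number of those counted in $N'$. Then $E_\xi[Z']=qe^{S_j-S_i}$ and $E_\xi[(Z')^2]\le E_\xi[Z'Z]=qE_\xi[Z^2]$. The usual recursion for factorial moments, and the bound $\tilde F_k\le\varkappa_k+de^{-X_k}$, give
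\[
\frac{E_\xi[Z^2]}{E_\xi[Z]^2}=e^{S_i-S_j}+\sum_{k=i+1}^j\tilde F_k\,e^{S_i-S_{k-1}}\le D\exp\Big(S_i-\min_{i\le k\le j}S_k\Big).
\]
The $N$ families are independent, so Chebyshev's inequality finishes the proof.
\end{proof}

\section{Critical branching processes in random environment}\label{sec3}

We use the following results of Afanasyev, Geiger, Kersting and Vatutin.

\begin{theorem}[Corollary 1.2 and Theorems 1.3 and 1.5 in \cite{AGKV}]\label{agkv}
Under Assumption \ref{A1}:
\begin{enumerate}[(a)]
\item $Q$ is regularly varying with index $-(1-\rho)$;
\item given $Z_n>0$, the variable $Z_ne^{-S_n}$ converges in law to a limit with values in $(0,\infty)$;
\item given $Z_n>0$, the process $(f_n(t))_{t\le1}$ converges in law in $D([0,1])$ to the meander of $L$.
\end{enumerate}
\end{theorem}

By (a), $e^{-ca_n}=o(Q(n))$ for every $c>0$. Also, for all $t,c>0$, Assumption \ref{A1} gives
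\begin{equation}\label{kappa}
\P\Big(\max_{k\le tn}\varkappa_k>e^{ca_n}\Big)=O\big(na_n^{-\alpha-\delta_0}\big)\to0 .
\end{equation}

For $\epsilon>0$, let $W^\epsilon$ be the meander of length $\epsilon$, continued after time $\epsilon$ with the increments of an independent copy of $L$. The environment after generation $\fl{\epsilon n}$ is independent of $\{T>\epsilon n\}$. Hence (a) and (c) imply
\begin{equation}\label{envconv}
\mathcal L(f_n\mid T>\epsilon n)\dcon\mathcal L(W^\epsilon)\ \text{ in }\D,\qquad \frac{Q(\epsilon n)}{Q(n)}\to\epsilon^{\rho-1}.
\end{equation}

We recall some standard facts from \cite[Chapter VIII]{Ber} and \cite{Cha}. Up to time $\zeta$, the process $W^\epsilon$ has law $\ito(\,\cdot\mid\zeta>\epsilon)$, and $\ito(\zeta>\epsilon)=\epsilon^{\rho-1}$. Under $\ito$, the path has the form $\zeta^{1/\alpha}\ex(\cdot/\zeta)$ with $\ex$ independent of $\zeta$. Almost surely, $W=W^\epsilon$ is continuous at every rational time, $\epsilon<\zeta<\infty$, and $\inf_{[s,t]}W>0$ whenever $0<s<t<\zeta$. Moreover, $W(\zeta)\le0$, and $W$ takes negative values in every right neighbourhood of $\zeta$.

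Let $\Psi\ge0$ be a functional that scales like $\Phi_\nu$ in Lemma \ref{var}(c); another example is $H^p$. Integrating over $\zeta$ gives
\begin{equation}\label{homog}
\ito(\Psi>y)=y^{-\kappa}\,\E[\Psi(\ex)^\kappa],\qquad y>0 .
\end{equation}
In particular, $\E[H(\ex)^{\alpha(1-\rho)}]=\ito(H>1)$. This is finite because $L$ has c\`adl\`ag paths. By Lemma \ref{var}(c) and the positivity of $\ex$ on $(0,1)$,
\[
\mathcal C(\nu):=\E[\Phi_\nu(\ex)^\kappa]=\ito(\Phi_\nu>1)=\ito(\Phi_\nu\ge1)\in(0,\infty).
\]

We also need a support property. For all $t,w,y>0$, the event $\{\inf_{[0,t]}L>-w,\ L_t>y\}$ has positive probability, and the same is true for $-L$. To see this, take $c>0$ with $\P(L_t>c)>0$ and cut $[0,t]$ into $m$ equal parts. By scaling, for large $m$ there is a positive probability that on each part $L$ gains more than $cm^{-1/\alpha}$ and never falls $w$ below its starting value. The total gain $cm^{1-1/\alpha}$ is as large as we wish. By the Markov property, it follows that $\ito(H>y,\ 1<\zeta\le3)>0$ for every $y$, and that $\ito(\zeta>2,\ \inf_{[1,2]}f>4)>0$. Thus
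\begin{equation}\label{support}
H(\ex)\text{ is an unbounded random variable},\qquad\P\Big(\inf_{[1,2]}W^1>4\Big)>0 .
\end{equation}

The next lemma shows that short-lived populations do not contribute to the tail of $M$. It needs no assumption on $Y$.

\begin{lemma}\label{short}
Let $n,x\to\infty$ in such a way that $\max_{k\le n}\P(U_k>x)\le e^{-2ca_n}$ for some fixed $c>0$. Then $\P(M>x)=O(Q(n))$, and
\[
\lim_{\epsilon\to0}\ \limsup\ \frac{\P(M>x,\ T\le\epsilon n)}{Q(n)}=0 .
\]
\end{lemma}

\begin{proof}
Let $E_n=\{\sup_kZ_k\ge e^{ca_n}\}$. Conditioning on the tree and using a union bound, we get
\[
\P(M>x,\ T\le n,\ E_n^c)\le ne^{-ca_n}=o(Q(n)).
\]
It is therefore enough to prove both claims with $E_n$ in place of $\{M>x\}$.

Let $q_n(\epsilon)$ be the annealed probability that the process started from $\lceil e^{ca_n}\rceil$ particles is extinct in generation $\fl{\epsilon n}$. Lemma \ref{block} with $B=\R$, together with \eqref{kappa}, gives
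\[
\limsup_nq_n(\epsilon)\le\P\Big(\inf_{[0,\epsilon]}L\le-c/2\Big),
\]
and the right-hand side tends to $0$ with $\epsilon$. Under $\P$ the process $Z$ is a Markov chain. Stopping it when it first reaches $[e^{ca_n},\infty)$, we obtain
\[
\P(E_n,\ T\le\epsilon n)\le q_n(\epsilon)\,\P(E_n).
\]
Fix $\epsilon_0>0$ such that $q_n(\epsilon_0)\le\frac12$ for large $n$. Then $\P(E_n)\le2Q(\epsilon_0n)=O(Q(n))$. Inserting this in the last display gives the second claim.
\end{proof}

We now iterate Lemma \ref{block}. In what follows, limits are taken along a given sequence of pairs $(n,x)$ with $n,x\to\infty$.

\begin{definition}
A \emph{plan} consists of times $0<t_0<\dots<t_m$, displacements $y_1,\dots,y_m\ge0$ and costs $c_1,\dots,c_m\ge0$ with the following two properties, where $k_i:=\fl{nt_i}$. First, $U_{k_0}/x\to0$ in probability. Second,
\[
\liminf\frac1{a_n}\log\P(U_{k_i-k_{i-1}}\ge y_ix)\ge-c_i,\qquad1\le i\le m .
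\]
A path $f$ \emph{supports} the plan \emph{with margin} $\delta\ge0$ if $c_1+\dots+c_i+\delta<\inf_{[t_{i-1},t_i]}f$ for every $i$. When no margin is mentioned, $\delta=0$.
\end{definition}

\begin{proposition}\label{lower}
For every plan and every $\delta>0$,
\[
\P\Big(Z_{k_0}>0,\ f_n\text{ supports the plan with margin }3\delta,\ M_{k_m}<(y_1+\dots+y_m-\delta)x\Big)=o(Q(n)).
\]
\end{proposition}

\begin{proof}
The event $\{Z_{k_0}>0\}$ has probability $O(Q(n))$. Given this event, each of the following holds with probability tending to one.
\begin{itemize}
\item $Z_{k_0}\ge e^{S_{k_0}-\delta a_n}$, by Theorem \ref{agkv}(b).
\item At least half of generation $k_0$ lies in $[-\delta x,\infty)$. Indeed, given the tree, this fails with probability at most $2\P(U_{k_0}<-\delta x)$.
\item $\varkappa_k\le e^{\delta a_n}$ for $k_0<k\le k_m$, by \eqref{kappa} and independence.
\end{itemize}
Assume these three events, and assume that $f_n$ supports the plan with margin $3\delta$. All this depends only on the environment and on the process up to generation $k_0$.

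Let $\mathcal N_0$ be the set of particles of generation $k_0$ in $[-\delta x,\infty)$. Let $\mathcal N_i$ be the set of descendants of $\mathcal N_{i-1}$ in generation $k_i$ that have moved by at least $y_ix$ since generation $k_{i-1}$. Put $q_i=\P(U_{k_i-k_{i-1}}\ge y_ix)$. The inequality
\[
|\mathcal N_i|\ge2^{-i-1}q_1\cdots q_i\,e^{S_{k_i}-\delta a_n}
\]
holds for $i=0$. Suppose that it holds for $i-1$. By Lemma \ref{block}, where now $D\le e^{(\delta+o(1))a_n}$, it fails for $i$ with conditional probability at most
\[
\frac{2^{i+2}D}{q_1\cdots q_i}\exp\Big(\delta a_n-\min_{k_{i-1}\le k\le k_i}S_k\Big)\le e^{-(\delta-o(1))a_n}.
\]
So $\mathcal N_m$ is non-empty with conditional probability tending to one. Its members lie at or to the right of $(y_1+\dots+y_m-\delta)x$.
\end{proof}

\section{Proof of Theorems}\label{sec4}

\subsection{Limit points}

In this subsection Assumption \ref{A2} holds, $\epsilon>0$ is fixed, and $(n,x)$ runs along a sequence with $n\to\infty$ and $x^2/n\to\infty$. Under $\P(\,\cdot\mid T>\epsilon n)$, consider
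\[
\Big(f_n,\ T/n,\ M/x,\ (M_{\fl{nt}}/x)_{t\in\mathbb Q,\,t>0}\Big).
\]
The real coordinates are regarded as elements of $[-\infty,\infty]$. By \eqref{envconv}, this family is tight. Let $(W,\tau,\mu,(\mu_t))$ be any limit point in law. Then $W$ is distributed as $W^\epsilon$, and $\mu\ge\mu_t$ for all $t$. We write $\zeta=\zeta(W)$.

Since $\P(f_n(t)<-\delta,\ T>nt)\le e^{-\delta a_n}$, almost surely $W(t)<0$ implies $\tau\le t$, for every rational $t$. Hence
\begin{equation}\label{tau}
\tau\le\zeta\quad\text{a.s.}
\end{equation}
The map $f\mapsto\inf_{[s,t]}f$ is continuous at every path that is continuous at $s$ and $t$. So we may apply the portmanteau theorem to Proposition \ref{lower} and let $\delta\to0$. For each plan with rational times and $t_0\le\epsilon$, almost surely,
\begin{equation}\label{plan}
\text{if $W$ supports the plan, then }\ \mu_{t_m}\ge y_1+\dots+y_m .
\end{equation}

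\begin{lemma}\label{jump}
Suppose that $y>0$ and $\limsup R(yx)/a_n\le c<\infty$. Almost surely, $\mu_t\ge y$ for every rational $t<\zeta$ with $W(t)>c$. In particular, $H(W)>c$ implies $\mu\ge y$.
\end{lemma}

\begin{proof}
Use plans with rational times $t_0<t_1<t_2=t$, with $t_0\le\epsilon$, $y_1=c_1=0$, a rational $y_2\in(0,y)$ and $c_2=c$. These are plans by the central limit theorem and \eqref{onejump}. If $t<\zeta$ and $W(t)>c$, then $W$ supports them when $t_1$ is close to $t$. Apply \eqref{plan} and let $y_2\uparrow y$. The last claim follows from the right-continuity of $W$.
\end{proof}

\begin{proposition}\label{ident}
Let $x=b_n$ and $\nu\in[0,\infty)$. The following statements hold almost surely.
\begin{enumerate}[(a)]
\item If $\liminf h/R\ge\nu$, then $\mu_t\ge\Phi_{\nu,t}(W)$ for all rational $t<\zeta$, and $\mu\ge\Phi_\nu(W)$.
\item If $\limsup h/R\le\nu$, then $\mu_t\le\Phi_{\nu,t}(W)$ for all rational $t<\zeta$, and $\mu\le\Phi_\nu(W)$.
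\end{enumerate}
\end{proposition}

\begin{proof}
(a) Consider rational times with $t_0\le\epsilon$, rational displacements, and the costs
\[
c_i=\frac{y_i^2}{2(t_i-t_{i-1})}\quad(i<m),\qquad c_m=\frac{y_m^{1/p}}\nu .
\]
If $\nu=0$, take $y_m=c_m=0$. These data are plans, by Lemma \ref{rwlow}, by \eqref{onejump} and by the regular variation of $h$. There are countably many of them, so almost surely \eqref{plan} holds for all of them.

Take a rational $t<\zeta$, a number $u\in[0,W(t)]$, and a function $g$ admissible for $A_t(W\wedge u)$. Let $G(s)=\frac12\int_0^sg^2$ and $\omega\in(0,1)$. For large $m$, put $\Delta=t/(m+1)\le\epsilon$ and $t_i=(i+1)\Delta$, and set
\[
y_i=\omega\int_{(i-1)\Delta}^{i\Delta}g(s)\d s\quad(1\le i<m),\qquad y_m=\big(\nu\omega^2(W(t)-u)\big)^p .
\]
For $i<m$, the Cauchy--Schwarz inequality and the monotonicity of $G$ give
\[
c_1+\dots+c_i\le\omega^2G(i\Delta)\le\omega^2\inf_{[i\Delta,t]}W<\inf_{[t_{i-1},t_i]}W .
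\]
Since $G\le u$, we also have $c_1+\dots+c_m\le\omega^2W(t)$. This is less than $\inf_{[t-\Delta,t]}W$ for large $m$, because $W$ is continuous and positive at $t$. These inequalities persist if we round the $y_i$ down to nearby non-negative rationals. Hence \eqref{plan} gives
\[
\mu_t\ge\omega\int_0^{t-2\Delta}g(s)\d s+\big(\nu\omega^2(W(t)-u)\big)^p .
\]
Let $m\to\infty$ and $\omega\to1$, and optimize over $g$ and $u$. This proves the bound on $\mu_t$. The bound on $\mu$ follows because $\Phi_{\nu,t}(W)$ is right-continuous in $t$.

(b) Let $\nu'>\nu$, $\eta>0$, and let $s>0$ be rational. The variables $\sup_{[0,s]}f_n$ are tight, and $e^{-ca_n}=o(Q(\epsilon n))$. So by Proposition \ref{upper}, with conditional probability tending to one,
\[
M_k/b_n\le\Phi_{\nu',k/n}(f_n)+\eta\qquad\text{for all }k\le sn .
\]
Pass to the limit using Lemma \ref{var}(b), and let $\eta\to0$. We obtain $\mu_t\le\Phi_{\nu',t}(W)$ for all rational $t$, and
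\[
\mu\le\sup_{t\le s}\Phi_{\nu',t}(W)\qquad\text{on }\{\tau<s\}.
\]
By \eqref{tau} we may let $s\downarrow\zeta$. The function $\Phi_{\nu',t}(W)$ is right-continuous in $t$, and it vanishes at $t=\zeta$ because $W(\zeta)\le0$. Thus $\mu\le\Phi_{\nu'}(W)$. Finally, let $\nu'\downarrow\nu$.
\end{proof}

\subsection{Proof of Theorems \ref{T3} and \ref{T2}}

Let $\underline\nu$ and $\overline\nu$ be the lower and upper limits of $h(x)/R(x)$, and put $r(x):=\P(M>x)/Q(b^{-1}(x))$.

\begin{proof}[Proof of Theorem \ref{T3}(i)]
The conditional limit theorem is Proposition \ref{ident} with $\epsilon=1$.

For the tail, take any finite $\nu\le\underline\nu$. By \eqref{envconv} and Proposition \ref{ident}(a), for every $\epsilon>0$,
\[
\liminf_n\frac{\P(M>b_n,\ T>\epsilon n)}{Q(n)}\ge\ito(\Phi_\nu>1,\ \zeta>\epsilon).
\]
If $\overline\nu<\infty$, Proposition \ref{ident}(b) gives
\[
\limsup_n\frac{\P(M>b_n,\ T>\epsilon n)}{Q(n)}\le\ito(\Phi_{\overline\nu}\ge1)=\mathcal C(\overline\nu).
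\]
In that case Lemma \ref{rwup}, with $R_0=h/(\overline\nu+1)$, shows that Lemma \ref{short} applies with $x=b_n$. Now let $\epsilon\to0$. We pass from $b_n$ to real $x$ by monotonicity and $Q(n+1)\sim Q(n)$. This proves
\begin{equation}\label{sandwich}
\liminf_{x\to\infty}r(x)\ge\mathcal C(\nu)\ \text{ for finite }\nu\le\underline\nu,\qquad\limsup_{x\to\infty}r(x)\le\mathcal C(\overline\nu)\ \text{ if }\overline\nu<\infty .
\end{equation}
In particular, \eqref{tail} holds when $\underline\nu=\overline\nu<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}(ii)]
By \eqref{sandwich}, $r$ is always bounded away from $0$ at infinity, and it is bounded there if $\overline\nu<\infty$.

Let $0<\nu<\overline\nu$. There are $x_j\to\infty$ with $R(x_j)\le h(x_j)/\nu$. Along $n=\fl{b^{-1}(x_j)}$ we have
\begin{equation}\label{subseq}
\limsup R(b_n)/a_n\le1/\nu .
\end{equation}
Apply Lemma \ref{jump} and Proposition \ref{ident}(a) along this sequence, with $x=b_n$. They show that $\mu\ge1$ whenever $\nu H(W)>1$ or $\Phi_0(W)>1$. Letting $\epsilon\to0$, we get for every $y\in(0,1)$
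\[
\liminf\frac{\P(M>yb_n)}{Q(n)}\ge\ito\big(\max(\Phi_0,(\nu H)^p)>1\big).
\]
Since $Q(b^{-1}(yb_n))\sim y^{-\kappa}Q(n)$, letting $y\to1$ and using \eqref{homog} gives
\begin{equation}\label{strict}
\limsup_{x\to\infty}r(x)\ge\E\Big[\max\big(\Phi_0(\ex),(\nu H(\ex))^p\big)^\kappa\Big].
\end{equation}
We have $\Phi_0(\ex)\le\sqrt{2H(\ex)}$ and $p>\frac12$, and $H(\ex)$ is unbounded by \eqref{support}. So the right-hand side is strictly larger than $\mathcal C(0)$. It also tends to infinity with $\nu$. Therefore $\overline\nu>0$ rules out \eqref{tail} with $\nu=0$, and $\overline\nu=\infty$ implies $\limsup r=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}(iii)]
The index $\beta$ of $R$ lies in $[0,1/p]$. Take $n=\fl{a^{-1}(R(x))}$. Then $h(b_n)=a_n\sim R(x)=o(h(x))$, so $b_n/x\to0$. In particular $x^2/n\to\infty$. Moreover, $R(yx)/a_n\to y^\beta$ for every $y>0$.

Lemma \ref{jump}, with $y\downarrow1$, shows that $H(W)>1$ implies $\mu>1$. Letting $\epsilon\to0$, we obtain
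\[
\liminf\P(M>x)/Q(n)\ge\ito(H>1).
\]

For the upper bound, apply Lemma \ref{rwup} with $R_0=R$, $\lambda=1$ and arbitrarily small $t$. For all $s,y>0$ it gives
\begin{equation}\label{bigjump}
\max_{k\le sn}\P(U_k\ge yx)\le e^{-(y^\beta-o(1))a_n}.
\end{equation}
By the first moment bound, for every $\delta>0$,
\[
\P\big(S_k\le(y^\beta-\delta)a_n\text{ and }M_k\ge yx\text{ for some }k\le sn\big)=o(Q(n)).
\]
Hence $\sup_{[0,s]}W\ge y^\beta$ almost surely on $\{\mu>y,\ \tau<s\}$, for rational $s$ and $y$. Let $s\downarrow\zeta$ and $y\uparrow1$. We find that $\mu\ge1$ implies $H(W)\ge1$, so
\[
\limsup\P(M>x,\ T>\epsilon n)/Q(n)\le\ito(H\ge1).
\]
By \eqref{bigjump}, Lemma \ref{short} applies, and we may let $\epsilon\to0$. It remains to note that $\ito(H\ge1)=\ito(H>1)=\E[H(\ex)^{\alpha(1-\rho)}]$, by \eqref{homog}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
In the Brownian case $\rho=\frac12$ and $\kappa=\frac23$. For general $\varsigma$,
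\[
h(x)=(\sigma x/\varsigma)^{\frac23},\qquad Q(b^{-1}(x))\sim K(\sigma\varsigma^2)^{\frac13}x^{-\frac23},\qquad Q(a^{-1}(y))\sim K\sigma/y .
\]
The mean height of the standard Brownian excursion is $\sqrt{\pi/2}$. All statements now follow from Theorem \ref{T3}. The strict inequality in (ii) comes from \eqref{strict}.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

The sufficiency of \eqref{cond} is Theorem \ref{T3}(i) with $\nu=0$.

Suppose that \eqref{cond} fails. Then \eqref{subseq} holds along a subsequence, for some $\nu>0$. Take a limit point along this subsequence, with $\epsilon=1$ and $x=b_n$. By Proposition \ref{ident}(a) we have $\mu_1\ge A_1(W)$. By Lemma \ref{jump} we have $\mu_1\ge1$ on $\{W(1)>1/\nu\}$. Let $f$ vanish on $[0,1-\eta]$ and then increase linearly to $f(1)=2/\nu$. For small $\eta$ we have $A_1(f)=2\sqrt{\eta/\nu}<1$. The path $f$ lies in the support of the Brownian meander, and $A_1$ is continuous for the uniform norm. Hence
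\[
\P\big(A_1(W)<1,\ W(1)>1/\nu\big)>0 .
\]
It follows that $\P(\mu_1\ge1)>\P(A_\Lambda\ge1)$, so the convergence fails.

To find the law of $A_\Lambda$, we use \cite[Theorem 1]{PR} together with Denisov's decomposition at the minimum, as recalled there. Consider a Brownian meander whose length $\Gamma$ is an independent $\mathrm{Gamma}(\frac12)$ variable. Its convex minorant is piecewise linear. The lengths $l_i$ and slopes $s_i$ of its faces form a Poisson process on $(0,\infty)^2$ with intensity
\[
(2\pi l)^{-1/2}e^{-l(2+s^2)/2}\d l\d s .
\]
Equivalently, the lengths have intensity $e^{-l}\d l/(2l)$, and $s_i=|\gamma_i|/\sqrt{l_i}$ with independent standard normal $\gamma_i$. The ratios $l_i/\Gamma$ then have the Poisson--Dirichlet law with parameter $\frac12$. In size-biased order they are distributed as $(\ell_i)$. By Lemma \ref{var}(a) and scaling, $A_\Lambda$ has the law of
\[
\Gamma^{-3/4}\sum_il_i\sqrt{2s_i}=\sqrt2\sum_i(l_i/\Gamma)^{3/4}|\gamma_i|^{1/2}.
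\]
This completes the proof. \qed

\subsection{Proof of Theorem \ref{T4}}

\begin{proof}[Proof of Theorem \ref{T4}(i)]
Let $c_0=\inf_k\P(U_k\ge0)$. For $k\le n$ we have
\begin{equation}\label{mono}
\P(U_n>x)\ge c_0\,\P(U_k>x).
\end{equation}
In particular $n_*(x)$ is finite. Clearly $n_*(x)\to\infty$ as $x\to\infty$.

For the upper bound, take $n=n_*(x)-1$. By \eqref{mono}, $\max_{k\le n}\P(U_k>x)\le e^{-a_n}/c_0$. Lemma \ref{short} then gives $\P(M>x)=O(Q(n))$.

For the lower bound, take $n=n_*(x)$ and consider the event
\[
E=\Big\{Z_n\ge e^{S_n-a_n},\ \ \min_{n\le k\le2n}S_k\ge4a_n,\ \ \max_{n<k\le2n}\varkappa_k\le e^{a_n}\Big\}.
\]
By Theorem \ref{agkv}(b), \eqref{kappa}, \eqref{envconv} and \eqref{support}, we have $\liminf\P(E)/Q(n)>0$. Given the environment and the tree, the proportion of generation $n$ lying in $[0,\infty)$ has mean at least $c_0$. So it is at least $c_0/2$ with probability at least $c_0/2$. When this happens on $E$, apply Lemma \ref{block} to these particles, with $j=2n$ and $B=(x,\infty)$. Since $q\ge e^{-a_n}$, we get $M_{2n}>x$ except with conditional probability $O(ne^{-a_n})$. Hence $\liminf\P(M>x)/Q(n)>0$.
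\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}(ii)]
If $\E[Y^2]<\infty$, the claim is Theorem \ref{T3}(ii). Let $\E[Y^2]=\infty$. We show that $\limsup x^{2/3}\P(M>x)=\infty$.

Suppose first that $\E[(Y^+)^2]=\infty$. Then $\P(Y>x)\ge x^{-3}$ along a sequence $x\to\infty$. Take $n=\fl{a^{-1}(\log x)}$. Since $n\,\E|Y|=o(x)$, we have $U_n/x\to0$ in probability and $\P(U_n\ge x/2)\ge x^{-3}/2$ for large $x$. So $t_0=1$, $t_1=2$, $y_1=\frac12$, $c_1=3$ is a plan. Proposition \ref{lower} with $\delta=\frac15$, together with \eqref{envconv} and \eqref{support}, shows that $\P(M>x/4)$ is at least a constant times $Q(n)\asymp1/\log x$ along this sequence.

Suppose now that $\E[(Y^+)^2]<\infty$. Feige's inequality \cite{Fei} states that a sum of $m$ independent non-negative variables of mean one is less than $m+1$ with probability at least $1/13$. Apply it to the variables $Y_i^-/\E[Y^-]$, and apply Chebyshev's inequality to the $Y_i^+$. This gives a constant $C$ such that $\P(U_m\ge-C\sqrt m)\ge1/26$ for all $m$. Esseen's inequality \cite{Ess} states that, for an absolute constant $C'$,
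\[
\sup_z\P(z\le U_m\le z+l)\le C'l\,\big(m\,\E[\min(|Y_1-Y_2|,l)^2]\big)^{-1/2}.
\]
As $\E[Y^2]=\infty$, it gives $\P(|U_m|\le y\sqrt m)\to0$ for every $y>0$. Therefore
\[
\liminf_m\P(U_m>y\sqrt m)\ge1/26\qquad\text{for every }y>0 .
\]
In particular, part (i) applies. Split $U_n$ into $\fl{a_n/4}$ parts of nearly equal length. For every $y>0$ and all large $n$,
\[
\P\big(U_n>\tfrac y3\sqrt{na_n}\big)\ge27^{-a_n/4}\ge e^{-a_n}.
\]
Thus $n_*(x)=o(x^{4/3})$, and part (i) yields $x^{2/3}\P(M>x)\to\infty$.
\end{proof}

\end{document}
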